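\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}

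\begin{document}

\title[Bigraded Cartwright--Sturmfels Hilbert schemes]{A short proof of the smoothness of bigraded Cartwright--Sturmfels Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramkumar and Sammartano proved that a multigraded Hilbert scheme of a standard bigraded polynomial ring is smooth and irreducible whenever all of its ideals are radical.
We give a short proof of this theorem, in arbitrary characteristic.
A telescoping product defines an explicit flat deformation of the Borel-fixed ideal which, together with changes of coordinates, realizes every tangent vector.
No induction, dimension count, or obstruction theory is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{SectionIntroduction}

The homogeneous ideals with a given Hilbert function $\mfh$ in a multigraded polynomial ring $S$ are the points of the \emph{multigraded Hilbert scheme} $\mcH^\mfh(S)$ of Haiman and Sturmfels \cite{HS}.
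Little can be said about these schemes in general.
For instance, they may be disconnected \cite{Santos}, and this happens already for the Cox ring of $\mathbb{P}^2\times\mathbb{P}^1$ \cite{CidRuiz}.

The picture improves when the Hilbert function forces the ideals to be radical.
Adapting an argument of Brion \cite{Brion}, Cartwright and Sturmfels showed that this is the case for the Hilbert function of the diagonal in a product of projective spaces \cite{CS}.
Conca, De Negri, and Gorla then showed that it is the case for the Hilbert function of any radical Borel-fixed ideal in a standard $\Z^r$-graded polynomial ring \cite{CDNG15,CDNG20}.
The following terminology comes from \cite{RS}.

\begin{definition}
A non-empty multigraded Hilbert scheme $\mcH^\mfh(S)$ is called \textbf{Cartwright--Sturmfels} if each of its ideals is radical.
\end{definition}

For $r\geq 3$, such a scheme can be singular or reducible \cite[Sections 4 and 5]{CS}.
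For $r=2$, Ramkumar and Sammartano obtained the following counterpart of the smoothness theorems of Fogarty \cite{Fogarty} and Maclagan--Smith \cite{MS}.

\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{MainTheorem}
Let $S$ be a standard $\Z^2$-graded polynomial ring over an algebraically closed field.
Then all Cartwright--Sturmfels Hilbert schemes of $S$ are smooth and irreducible.
\end{thm}

The proof in \cite{RS}, which is the only one we know of, computes the dimension of the tangent space at the unique Borel-fixed ideal $J$ and matches it with a lower bound for the dimension of the scheme.
Most of the work goes into this bound.
It is proved by induction, by cutting the graph of $J$ in two and constructing a finite morphism from a fiber product of relative Hilbert schemes over a product of Grassmannians.
The graphs that cannot be cut are treated by two further parameterizations.

The purpose of this paper is to replace that argument with one formula.
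The quadratic generators of $J$ are the products $xy$ with $x\in X_i$, $y\in Y_j$ and $i\leq j$, for suitable blocks of variables $X_i,Y_j$.
We deform them to
$$
xy\,(1-\tau_i\tau_{i+1}\cdots\tau_j),
$$
where the $\tau_\ell$ are explicit Laurent polynomials whose product telescopes.
Flatness follows from a one-line identity.
Together with changes of coordinates, this family accounts for the whole tangent space, and this alone forces $J$ to be a smooth point.
We use only the existence and tangent space of $\mcH^\mfh(S)$, Borel's fixed point theorem, and the basic theory of Gr\"obner bases.
In particular, no result of \cite{RS} or of the theory of Cartwright--Sturmfels ideals is assumed.

Several ingredients have appeared before.
\begin{enumerate}
\item The reduction to the Borel-fixed point is the same as in \cite{CS,RS}.
The list of tangent vectors in Section \ref{SectionTangent} is due to \cite[Section 5]{RS}; see also \cite[Lemma 3.4]{CS} for a special case, and \cite{Nematbakhsh} for first-order deformations of arbitrary edge ideals.
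We need only half of that classification, and we include a short proof of it.
\item When all the blocks $X_1,\ldots,X_{s+1},Y_0,\ldots,Y_s$ of Section \ref{SectionCS} are singletons and $J$ contains no variable, the Hilbert scheme is the space of complete collineations, and Theorem \ref{MainTheorem} is proved in \cite[Section 3]{CS}.
In this case, our family is a homogenization of the deformation of the letterplace ideal of a chain found by Fl{\o}ystad and Nematbakhsh \cite[Section 4.1]{FN}.
\item Charts with products of consecutive parameters, studied through a Gr\"obner basis and the differential at a Borel-fixed point, were used by Ramkumar for the Hilbert scheme of a pair of linear spaces \cite{Ramkumar}.
\end{enumerate}
What is new here is the family for an arbitrary $J$, and the resulting proof of Theorem \ref{MainTheorem}.

\section{Multigraded Hilbert schemes}\label{SectionMultigraded}

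In this section, we fix the notation and record two standard criteria for smoothness.

\begin{notation}[Bigraded setup]\label{NotationBigraded}
The field $\kk$ is algebraically closed, of any characteristic.
Let $X=\{x_1,\ldots,x_m\}$ and $Y=\{y_1,\ldots,y_n\}$ be sets of variables of degree $(1,0)$ and $(0,1)$, respectively, and let $S=\kk[X\sqcup Y]$.
Fix $\mfh:\Z^2\to\N$ such that $\mcH=\mcH^\mfh(S)$ is non-empty.
The group $G=\GL_m\times\GL_n$ acts on $S$, and hence on $\mcH$.
Let $B\subseteq G$ be the Borel subgroup preserving the spans of $x_1,\ldots,x_a$ and of $y_1,\ldots,y_b$ for all $a,b$.
An ideal is \textbf{Borel-fixed} if it is stable under $B$.
\end{notation}

We use the following two facts \cite[Theorem 1.1, Corollary 1.2, Proposition 1.6]{HS}.
\begin{enumerate}
\item The scheme $\mcH$ is projective over $\kk$.
For a $\kk$-algebra $A$, the morphisms $\Spec(A)\to\mcH$ correspond to the homogeneous ideals $I\subseteq A\otimes S$ such that $[(A\otimes S)/I]_{\mathbf d}$ is a locally free $A$-module of rank $\mfh(\mathbf d)$ for all $\mathbf d\in\Z^2$.
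\item The tangent space at an ideal $J$ is $T_J\mcH=[\Hom_S(J,S/J)]_{(0,0)}$.
A first-order deformation generated by elements $p+\epsilon g_p$, where $p$ runs over generators of $J$, corresponds to the map $p\mapsto g_p$.
\end{enumerate}
We also use Borel's fixed point theorem: a connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point \cite[Theorem 10.4]{Borel}.

\begin{lemma}\label{LemmaBorel}
If $\mcH$ has exactly one Borel-fixed point $J$, and $\mcH$ is smooth at $J$, then $\mcH$ is smooth and irreducible.
\end{lemma}

\begin{proof}
Every non-empty closed $B$-stable subset of $\mcH$ contains $J$, by Borel's theorem.
Thus, the singular locus is empty.
The irreducible components are $B$-stable because $B$ is connected, so they all pass through the smooth point $J$, and there is only one.
\end{proof}

\begin{lemma}\label{LemmaDifferential}
Let $\Phi:W\to\mcH$ be a morphism from a smooth variety.
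If the differential of $\Phi$ is surjective at a closed point $w$, then $\mcH$ is smooth at $\Phi(w)$.
\end{lemma}

\begin{proof}
Let $(R,\mfm)$ and $(R',\mfn)$ be the local rings at $\Phi(w)$ and $w$.
By assumption, $\mfm/\mfm^2\to\mfn/\mfn^2$ is injective.
Hence, so is the composition
$$
\Sym(\mfm/\mfm^2)\twoheadrightarrow\gr_\mfm(R)\longrightarrow\gr_\mfn(R')=\Sym(\mfn/\mfn^2).
$$
The first map is therefore an isomorphism, which means that $R$ is regular.
\end{proof}

\section{Cartwright--Sturmfels ideals}\label{SectionCS}

In this section, we describe the radical Borel-fixed ideals of $S$.
Apart from their linear generators, they are the Ferrers ideals of \cite{CN}.
The proposition below is a special case of results in \cite{CDNG15}, and it has a quick proof in the bigraded setting.

\begin{prop}\label{PropBorelFixed}
Let $J\subsetneq S$ be a radical Borel-fixed ideal.
\begin{enumerate}
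\item The ideal $J$ is generated by variables and by monomials $xy$ with $x\in X$, $y\in Y$.
\item The sets $X\cap J$ and $Y\cap J$ are initial segments of $X$ and $Y$.
The sets $\{y\in Y: x_ay\in J\}$ are initial segments of $Y$, and they weakly decrease as $a$ increases.
\item No other radical Borel-fixed ideal has the same Hilbert function as $J$.
\end{enumerate}
\end{prop}

\begin{proof}
Being radical and stable under the diagonal torus, $J$ is generated by square-free monomials.
Let $x_ap\in J$ be a square-free monomial, and let $a'<a$.
Substituting $x_a\mapsto x_a+x_{a'}$ gives $x_{a'}p\in J$.
This fact and its analogue for $Y$ prove (2).
If moreover $x_{a'}$ divides $p$, then $p\in J$, since $J$ is radical.
Thus, a minimal generator involves at most one variable of $X$, and likewise at most one of $Y$.
This proves (1).

The Hilbert function in degrees $(1,0)$ and $(0,1)$ determines $X\cap J$ and $Y\cap J$, by (2).
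For $x_a\notin J$, let $c_a$ be the number of $y\in Y$ with $x_ay\notin J$.
By (1),
$$
\sum_{d\geq0}\dim_\kk[S/J]_{(1,d)}\,\zeta^d=\sum_{x_a\notin J}(1-\zeta)^{-c_a}.
$$
The series $(1-\zeta)^{-c}$, for $c\in\N$, are linearly independent, so the Hilbert function determines the multiset of the $c_a$.
By (2), it then determines each $c_a$, and hence $[J]_{(1,1)}$.
\end{proof}

Part (1) will be used in the following form.
If $z$ belongs to one of the sets $X,Y$, and $w,w'$ belong to the other, then
\begin{equation}\label{EqCubic}
zww'\in J\quad\Longrightarrow\quad zw\in J\ \text{ or }\ zw'\in J.
\end{equation}

\begin{notation}[Blocks]\label{NotationBlocks}
Fix a radical Borel-fixed ideal $J\subsetneq S$, and let $\mcH$ be the Hilbert scheme containing it.
For a variable $z\notin J$, let $N(z)$ be the set of variables $w$ such that $zw$ is a minimal generator of $J$.
By Proposition \ref{PropBorelFixed} (2), the distinct non-empty sets $N(x)$, for $x\in X\setminus J$, form a chain $N_1\supsetneq\cdots\supsetneq N_s$, with $s\geq 0$.
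Put $N_0=Y\setminus J$ and $N_{s+1}=\emptyset$, and define the \textbf{blocks}
$$
X_i=\{x\in X\setminus J: N(x)=N_i\}\quad(1\leq i\leq s+1),
\qquad
Y_j=N_j\setminus N_{j+1}\quad(0\leq j\leq s).
$$
They partition the variables outside $J$, and only $X_{s+1}$ and $Y_0$ can be empty.
The minimal generators of $J$ are the variables in $J$ and the monomials
$$
xy\qquad\text{with }x\in X_i,\ y\in Y_j,\ 1\leq i\leq j\leq s.
$$
In other words, for $x\in X_i$ and $y\in Y_j$,
\begin{equation}\label{EqNeighbors}
N(x)=Y_i\sqcup\cdots\sqcup Y_s
\qquad\text{and}\qquad
N(y)=X_1\sqcup\cdots\sqcup X_j.
\end{equation}
An index $1\leq \ell\leq s$ is \textbf{simple} if $X_\ell$ and $Y_\ell$ are both singletons.
In this case, we write $X_\ell=\{u_\ell\}$ and $Y_\ell=\{v_\ell\}$.
\end{notation}

\begin{example}\label{ExampleBlocks}
Let $m=n=4$ and $J=x_1(y_1,y_2,y_3)+x_2(y_1,y_2)+y_1(x_3,x_4)$.
Then $s=3$, and the blocks are
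\begin{align*}
X_1&=\{x_1\}, & X_2&=\{x_2\}, & X_3&=\{x_3,x_4\}, & X_4&=\emptyset,\\
Y_0&=\{y_4\}, & Y_1&=\{y_3\}, & Y_2&=\{y_2\}, & Y_3&=\{y_1\}.
\end{align*}
The simple indices are $1$ and $2$.
\end{example}

\section{Tangent space}\label{SectionTangent}

In this section, we find a spanning set for $T_J\mcH$, where $J$ is as in Notation \ref{NotationBlocks}.

\begin{definition}
We single out two kinds of tangent vectors.
\begin{enumerate}
\item A \textbf{linear tangent} is a map $J\to S/J$ induced by a derivation $z'\partial_z$, where $z\neq z'$ are variables of the same degree.
\item A \textbf{quadratic tangent} is a tangent vector that sends $u_\ell v_\ell$ to $x'y'$ and all other minimal generators of $J$ to $0$, where $\ell$ is simple, $x'\in X_{\ell+1}$, and $y'\in Y_{\ell-1}$.
\end{enumerate}
\end{definition}

\begin{prop}\label{PropTangent}
The linear and quadratic tangents span $T_J\mcH$.
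\end{prop}

\begin{proof}
Since $J$ is monomial, $T_J\mcH$ inherits the fine $\Z^{m+n}$-grading, whose degrees we write as Laurent monomials.
Let $\varphi\neq0$ be homogeneous in this grading.
After scaling, $\varphi(p)=q$ for some minimal generator $p$ and some monomial $q\notin J$ of the same $\Z^2$-degree.
The fine degree of $\varphi$ is $q/p$.
Hence, $\varphi$ sends each minimal generator $p'$ to a scalar multiple of $p'q/p$, and to $0$ if $p'q/p$ is not a polynomial.
There are two possibilities for $q/p$.

\emph{Case 1: $q/p=z'/z$, for distinct variables $z,z'$ of the same degree.}
We claim that $\psi=\varphi-z'\partial_z$ is zero.
It kills $p$ and all minimal generators not divisible by $z$.
Suppose it does not kill some other minimal generator.
Then $z\notin J$, so $p=zw$ and the other generator is $zw'$, for some variables $w,w'$.
We have $z'w=q\notin J$, and $\psi(zw')=c\,z'w'$ with $c\in\kk^*$ and $z'w'\notin J$.
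But
$$
c\,z'ww'=w\,\psi(zw')=w'\psi(zw)=0
$$
in $S/J$, contradicting \eqref{EqCubic}.
Thus, $\varphi$ is a linear tangent.

\emph{Case 2: $p=xy$ and $q=x'y'$, with $x,x'\in X$ distinct and $y,y'\in Y$ distinct.}
Then $\varphi$ kills all minimal generators other than $xy$.
For $w\in N(x)\setminus\{y\}$, we have $x'y'w=w\varphi(xy)=y\varphi(xw)=0$ in $S/J$, so $x'w\in J$ by \eqref{EqCubic}.
This and the symmetric argument give
\begin{equation}\label{EqInclusions}
N(x)\setminus N(x')\subseteq\{y\}
\qquad\text{and}\qquad
N(y)\setminus N(y')\subseteq\{x\}.
\end{equation}
Say $x\in X_i$, $y\in Y_j$, $x'\in X_{i'}$, $y'\in Y_{j'}$, so that $i\leq j$.
Since $x'\notin N(y')$ and $x'\neq x$, the second inclusion gives $x'\notin N(y)$, that is, $j<i'$.
By \eqref{EqNeighbors}, the first inclusion now reads
$$
Y_i\sqcup\cdots\sqcup Y_{i'-1}\subseteq\{y\},\qquad\text{where }1\leq i\leq j\leq i'-1\leq s.
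$$
These blocks are non-empty, so $i=j=i'-1$ and $Y_i=\{y\}$.
Symmetrically, $j'=i-1$ and $X_i=\{x\}$.
Thus, $\varphi$ is a quadratic tangent, with $\ell=i$.
\end{proof}

\section{Telescoping family and proof of the main theorem}\label{SectionProof}

In this section, we integrate all the quadratic tangents at once, and we deduce Theorem \ref{MainTheorem}.

\begin{definition}[Telescoping family]\label{DefFamily}
Let $A$ be the polynomial ring over $\kk$ with one variable $t_{x'y'}$, of degree $(0,0)$, for each simple index $\ell$ and each pair $(x',y')\in X_{\ell+1}\times Y_{\ell-1}$.
For $1\leq\ell\leq s$, define the Laurent polynomial
$$
\tau_\ell=\sum_{x'\in X_{\ell+1},\ y'\in Y_{\ell-1}}t_{x'y'}\,\frac{x'y'}{u_\ell v_\ell}\quad\text{if $\ell$ is simple},
\qquad
\tau_\ell=0\quad\text{otherwise}.
$$
For $1\leq i\leq j\leq s$, $x\in X_i$, and $y\in Y_j$, set
$$
\tau_{i,j}=\tau_i\tau_{i+1}\cdots\tau_j
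\qquad\text{and}\qquad
f_{xy}=xy\,(1-\tau_{i,j}).
$$
\end{definition}

\begin{lemma}\label{LemmaTelescope}
For $x\in X_i$ and $y\in Y_j$ with $i\leq j$, the element $xy\,\tau_{i,j}$ is an $A$-linear combination of monomials $x''y''$ with $x''\in X_{j+1}$ and $y''\in Y_{i-1}$.
\end{lemma}

\begin{proof}
We may assume that $i,\ldots,j$ are all simple, since otherwise $\tau_{i,j}=0$.
Then $xy=u_iv_j$, and each term of $\tau_{i,j}$ is an element of $A$ times
$$
\frac{u_{i+1}\cdots u_j\,x''}{u_i\cdots u_j}\cdot\frac{y''\,v_i\cdots v_{j-1}}{v_i\cdots v_j}=\frac{x''y''}{u_iv_j},
$$
for some $x''\in X_{j+1}$ and $y''\in Y_{i-1}$.
\end{proof}

In particular, $f_{xy}$ is a polynomial of degree $(1,1)$.
Let $I\subseteq A\otimes S$ be the ideal generated by all the $f_{xy}$ and by the variables in $J$.
Setting the parameters $t_{x'y'}$ to zero recovers $J$.

\begin{example}
In Example \ref{ExampleBlocks}, write $A=\kk[a,b,c]$.
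We have $\tau_1=a\,x_2y_4/(x_1y_3)$, $\tau_2=(bx_3+cx_4)y_3/(x_2y_2)$, and $\tau_3=0$.
The ideal $I$ is generated by $y_1x_1,\ldots,y_1x_4$ and
$$
x_1y_3-a\,x_2y_4,\qquad x_2y_2-(bx_3+cx_4)y_3,\qquad x_1y_2-a(bx_3+cx_4)y_4.
$$
\end{example}

We recall Buchberger's criterion \cite[Chapter 2, \S9]{CLO}.
A finite set of polynomials is a Gr\"obner basis provided that, for any two of them whose leading monomials are not coprime, the S-polynomial is a sum of multiples of elements of the set, each with leading monomial smaller than the least common multiple of the two leading monomials.

\begin{prop}\label{PropFlat}
The monomials of $S$ outside $J$ form an $A$-basis of $(A\otimes S)/I$.
\end{prop}

\begin{proof}
Give $A\otimes S$ a lexicographic order in which the variables of $S$ are greater than those of $A$, and $X_1>\cdots>X_{s+1}$ and $Y_s>\cdots>Y_0$.
In Lemma \ref{LemmaTelescope} we have $x''<x$ and $y''<y$, so the leading monomial of $f_{xy}$ is $xy$.
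It suffices to show that the given generators of $I$ are a Gr\"obner basis: the initial ideal is then $A\otimes J$, and the monomials of $A\otimes S$ outside it are a $\kk$-basis of the quotient.

Only pairs of quadrics whose leading monomials share a variable need to be checked.
Consider $f_{xy}$ and $f_{x'y}$, with $x\in X_i$, $x'\in X_{i'}$, $y\in Y_j$, and $i\leq i'\leq j$.
If $i=i'$, their S-polynomial is zero.
If $i<i'$, write $x'y\,\tau_{i',j}=\sum c_{x''y''}\,x''y''$ as in Lemma \ref{LemmaTelescope}, with $c_{x''y''}\in A$ and $y''\in Y_{i'-1}$.
Since $\tau_{i,j}=\tau_{i,i'-1}\tau_{i',j}$, we obtain
$$
x'f_{xy}-xf_{x'y}=(x'y\,\tau_{i',j})\cdot x\,(1-\tau_{i,i'-1})=\sum c_{x''y''}\,x''f_{xy''}.
$$
As $x''y''<x'y$, every non-zero summand has leading monomial smaller than $xx'y$, as required.

The pairs $f_{xy},f_{xy'}$, with $x\in X_i$, $y\in Y_j$, $y'\in Y_{j'}$, and $i\leq j'\leq j$, are symmetric.
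The S-polynomial is zero if $j'=j$, and otherwise
$$
y'f_{xy}-yf_{xy'}=(xy'\tau_{i,j'})\cdot y\,(1-\tau_{j'+1,j})=\sum c_{x''y''}\,y''f_{x''y},
$$
where now $xy'\tau_{i,j'}=\sum c_{x''y''}\,x''y''$, with $x''\in X_{j'+1}$ and $x''y''<xy'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $\mcH$ be a Cartwright--Sturmfels Hilbert scheme.
By Borel's theorem, it contains a Borel-fixed ideal $J$.
If $J=S$, then $\mfh=0$ and $\mcH=\Spec(\kk)$, so assume $J\neq S$.
All ideals of $\mcH$ are radical, so $J$ is the only Borel-fixed point by Proposition \ref{PropBorelFixed} (3).
By Lemma \ref{LemmaBorel}, it remains to show that $\mcH$ is smooth at $J$.

By Proposition \ref{PropFlat}, the ideal $I$ defines a morphism $\Spec(A)\to\mcH$, $t\mapsto I_t$, with $I_0=J$.
Consider
$$
\Phi:G\times\Spec(A)\longrightarrow\mcH,\qquad(g,t)\longmapsto g\cdot I_t,
$$
and its differential at $(1,0)$.
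The infinitesimal substitution $z\mapsto z+\epsilon z'$ in $G$ is sent to the linear tangent $z'\partial_z$.
Next, let $\ell$ be simple and $(x',y')\in X_{\ell+1}\times Y_{\ell-1}$.
Set $t_{x'y'}=-\epsilon$, where $\epsilon^2=0$, and set all other parameters to zero.
Then $\tau_k=0$ for $k\neq\ell$, so $\tau_{i,j}=0$ unless $i=j=\ell$.
Thus, $u_\ell v_\ell$ is deformed to $u_\ell v_\ell+\epsilon x'y'$, while the other generators of $J$ are unchanged.
This produces every quadratic tangent.

By Proposition \ref{PropTangent}, the differential of $\Phi$ at $(1,0)$ is surjective.
Since $G\times\Spec(A)$ is smooth, $\mcH$ is smooth at $J$ by Lemma \ref{LemmaDifferential}.
\end{proof}

\begin{remark}[Dimension]\label{RemarkDimension}
Although the proof never computes $\dim\mcH$, it yields a closed formula.
Put $X_0=X\cap J$ and $Y_{s+1}=Y\cap J$.
By \eqref{EqNeighbors}, for $x\in X_i$ and $x'\in X_{i'}$, the map $x'\partial_x:J\to S/J$ is non-zero exactly when $i<i'$, and symmetrically for $Y$.
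Each variable of $A$ gives a non-zero quadratic tangent.
All these vectors have distinct fine degrees, so they form a basis of $T_J\mcH$, and
$$
\dim\mcH=\sum_{0\leq i<i'\leq s+1}|X_i||X_{i'}|+\sum_{0\leq j<j'\leq s+1}|Y_j||Y_{j'}|+\sum_{\ell\text{ simple}}|X_{\ell+1}||Y_{\ell-1}|.
$$
For Example \ref{ExampleBlocks}, this gives $5+6+3=14$.
\end{remark}

\section{Future directions}\label{SectionQuestions}

Ramkumar and Sammartano ask for a classification of the smooth Cartwright--Sturmfels Hilbert schemes in every rank $r$ \cite[Section 7]{RS}.
Lemmas \ref{LemmaBorel} and \ref{LemmaDifferential} hold for all $r$, and the Borel-fixed point is still unique \cite{CDNG15}.
The hypothesis $r=2$ is what provides the linearly ordered blocks of Notation \ref{NotationBlocks}.
The singular examples of \cite{CS} show that a flat family over an affine space realizing all tangent vectors cannot exist in general.

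\begin{question}
For which radical Borel-fixed ideals in rank $r\geq3$ is there an analogue of the telescoping family?
Can the smooth Cartwright--Sturmfels Hilbert schemes be classified in this way?
\end{question}

\end{document}
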